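\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ab}{\mathrm{a}}

\begin{document}

\title{Recovery of absorption and scattering\\ from a single plane pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-dependent radiative transport equation in an initially dark
medium which is illuminated once, by a collimated plane pulse. In dimension
$n\ge3$, the scattered radiance recorded for a finite time in a hemisphere of
directions is shown to determine both the absorption coefficient and the
scattering kernel $k(x,\theta\cdot\theta')$, provided that the unknown
absorbers lie inside the scattering region. A global stability estimate is
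derived. All orders of scattering are included, the coefficients can be
arbitrarily large, and the ballistic light is not used. If the angular
dependence of the kernel belongs to a known finite-dimensional space, the
reflected light is sufficient.
\end{abstract}

\section{Introduction}

Inverse problems of radiative transport are well understood when the medium
can be illuminated in all possible ways. Choulli and Stefanov~\cite{CS} proved
that the time-dependent albedo operator determines the attenuation coefficient
and the scattering kernel, and Bal and Jollivet~\cite{BJ} obtained the
corresponding stability estimates; see~\cite{Bal} for a review. These proofs
require incident beams along all lines. A specially designed source can encode
the Radon transform of the attenuation in one experiment~\cite{PY}, but it too
must radiate in many directions. In remote sensing and in wide-field
time-resolved imaging, often only one direction of incidence is available.

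Results for a single measurement have been obtained by the Carleman estimate
method of Bukhgeim and Klibanov~\cite{BK}. Klibanov and Pamyatnykh~\cite{KP}
proved uniqueness, and Machida and Yamamoto~\cite{MY1,MY2} proved Lipschitz
stability, for one unknown coefficient. In these works the initial radiance
must be nonzero at every point and in every direction, a condition which is
described in~\cite{MY2} as essential to the method. Such a state can be
prepared from the boundary, but it then depends on the unknown medium, and the
estimate of~\cite{MY2} contains the difference of the two initial states on
its right-hand side. Acosta~\cite{Ac} allows an unknown initial state, which
must be isotropic and nonvanishing, when the scattering is known and the
absorption is weak.

For an initially dark medium and a fixed direction of incidence, explicit
reconstructions are known in the single-scattering approximation. The data are
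then related to integrals along broken rays. Florescu, Markel and
Schotland~\cite{FMS} separated absorption from scattering by subtracting the
data of two broken rays with a common vertex; see also~\cite{KK}, and~\cite{VKP}
for pulsed sensing. Under plane-wave illumination, however, singly and multiply
scattered photons reach the detector together, and the former do not appear as
a singular part of the signal. To our knowledge, it has remained open whether
the exact data of one plane pulse determine the medium. This is the transport
version of the fixed angle inverse scattering problem. For the wave equation,
the uniqueness theorem of Rakesh and Salo~\cite{RS} uses two opposite plane
waves.

In this paper, we show that one pulse is enough. For $n\ge3$, it determines the
absorption inside the scattering region together with the whole kernel
$k(x,\theta\cdot\theta')$, with no smallness assumption. If the absorption is
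known, the kernel is determined for all $n\ge2$. The proof applies the
Fourier-slice identity and the common-vertex subtraction of~\cite{FMS} at
complex frequencies, where the unknown multiply scattered light becomes a small
error. The use of exponential weights follows~\cite{BK,MY1}, and the ideas of
choosing a direction orthogonal to both the weight and the frequency, and of
discarding half of the data, come from the Calder\'on problem~\cite{SU,BU}. In
section~\ref{sec:problem}, the measurements and the assumptions are defined. In
section~\ref{sec:stab}, the stability estimate is derived, first for known
absorption (section~\ref{sec:known}) and then for unknown absorption
(section~\ref{sec:unknown}); the final result is theorem~\ref{thm} in
section~\ref{sec:time}. Section~\ref{sec:ex} contains examples of
non-uniqueness, and section~\ref{sec:sum} is a summary.

\section{The plane pulse problem}
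\label{sec:problem}

Let $n\ge2$, let $\Sph$ be the unit sphere in $\R^n$ with surface measure
$d\theta$, and let $B_r$ be the closed ball $|x|\le r$. We choose units in
which the speed of light is one and the medium lies in $B_1$. The radiance
$u(t,x,\theta)$ obeys
\begin{equation}\label{rte}
(\partial_t+\theta\cdot\nabla+\sigma)u=Ku,\qquad
Ku=\int_\Sph k(x,\theta\cdot\theta')\,u(t,x,\theta')\,d\theta' ,
\end{equation}
where the attenuation is the sum of absorption and scattering,
\begin{equation}\label{sigma}
\sigma(x)=\sigma^\ab(x)+\int_\Sph k(x,\theta\cdot\theta')\,d\theta' .
\end{equation}
Fix an arbitrary number $M>0$. A medium is called \emph{admissible} if
$\sigma^\ab(x)$ and $k(x,\mu)$ are real, vanish for $|x|\ge1$, and have
$x$-derivatives of orders $0,\dots,n+3$ which are continuous on
$\R^n\times[-1,1]$ and bounded by $M$.

The incident pulse travels in a fixed direction $\omega\in\Sph$, so that
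$u=\delta(t-x\cdot\omega)\delta_\omega(\theta)$ for $t<-1$. We use the
retarded time $s=t-x\cdot\omega$, write $\mu=\theta\cdot\omega$, and put
\begin{equation}\label{AEq}
A(x)=\int_0^\infty\!\sigma(x-r\omega)\,dr,\quad
E(x,\theta)=\exp\Big(-\!\int_0^\infty\!\sigma(x+r\theta)\,dr\Big),\quad
q=k\,e^{-A}.
\end{equation}
Then $u=e^{-A}\delta(s)\delta_\omega(\theta)+v(s,x,\theta)$. The scattered
part $v$ vanishes for $s<0$ and satisfies
\begin{equation}\label{veq}
\big((1-\mu)\partial_s+\theta\cdot\nabla+\sigma\big)v=q(x,\mu)\delta(s)+Kv .
\end{equation}
Since $\theta\cdot\nabla E=\sigma E$, the integral form of this equation is
\begin{equation}\label{vint}
(Ev)(s,x,\theta)=\int_0^\infty
\big(E\,(q\delta+Kv)\big)\big(s-r(1-\mu),\,x-r\theta,\,\theta\big)\,dr ,
\qquad\theta\ne\omega .
\end{equation}
As usual, $v$ is the sum of the collision series obtained by
iterating~\eqref{vint}. Its convergence is verified in
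section~\ref{sec:prelim}.

A collimated camera records the radiance of direction $\theta$ on the plane
$x\cdot\theta=1$:
\begin{equation}\label{data}
I(t,y,\theta)=v\big(t-(y+\theta)\cdot\omega,\;y+\theta,\;\theta\big),
\qquad y\in\theta^\perp .
\end{equation}
This function vanishes for $|y|\ge1$. Its single-scattering term is
$(1-\mu)^{-1}k(x,\mu)e^{-A(x)}E(x,\theta)$, where the vertex $x$ of the broken
ray is the point of the line $y+\R\theta$ with
$t=x\cdot\omega+1-x\cdot\theta$. We keep all the other terms as well. The
recorded directions fill an open hemisphere
$H=\{\theta\in\Sph:\theta\cdot e>0\}$, where $e\in\Sph$. Two geometries are
considered.
\begin{itemize}
\item[(I)] \emph{Side view.} Here $e\perp\omega$, and the kernel is not
restricted further.
\item[(II)] \emph{Reflection.} Here $e=-\omega$, and
$k(x,\mu)=\sum_{l=1}^Lk^{(l)}(x)\Pi_l(\mu)$. The $k^{(l)}$ are unknown, and the
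$\Pi_l$ are fixed continuous functions on $[-1,1]$ which are linearly
independent on $(-1,0)$. A known phase function corresponds to $L=1$.
\end{itemize}
In both cases $\omega\notin H$, so that the ballistic light is not measured.

We compare two admissible media, labeled $1$ and $2$. Fix $c_0>0$ and define
the scattering region
\[
Q=\{x:\ k_2(x,\mu)\ge c_0\ \text{ for all }\mu\in[-1,0]\},
\]
which can be empty. We assume that
\begin{equation}\label{abs}
\sigma^\ab_1=\sigma^\ab_2\ \text{ outside }Q\quad(n\ge3),\qquad\qquad
\sigma^\ab_1=\sigma^\ab_2\ \text{ everywhere}\quad(n=2).
\end{equation}
The kernels are not required to agree anywhere. The differences of the
coefficients and of the data are measured by
\begin{align}
\Delta&=\sup_{\xi\in\R^n}\Big|\int(\sigma^\ab_1-\sigma^\ab_2)e^{i\xi\cdot x}dx\Big|
+\sup_{|\mu|\le1,\;\xi\in\R^n}\Big|\int(k_1-k_2)(x,\mu)e^{i\xi\cdot x}dx\Big| ,
\label{Delta}\\
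\varepsilon_T&=\sup_{\theta\in H}\int_{-\infty}^T\int_{\theta^\perp}
|I_1-I_2|(t,y,\theta)\,dy\,dt .\label{eps}
\end{align}
Our aim is to prove that $\Delta\le C\varepsilon_T$ for a finite observation
time $T$.

\section{Stability estimates}
\label{sec:stab}

Below, $C$ denotes constants which depend only on $n$, $M$, $c_0$ and, in
geometry (II), on the $\Pi_l$. The norm in $C^j(B_3)$ is denoted by
$\|\cdot\|_j$. In particular,
$\|E(\cdot,\theta)^{\pm1}\|_{n+3}+\|e^{\pm A}\|_{n+3}\le C$. We fix a smooth
function $\chi$ which equals one on $B_1$ and is supported in $B_2$.

\subsection{The forward problem and weighted Fourier norms}
\label{sec:prelim}

For $\lambda\ge0$, let
\[
\rho(\lambda)=\int_\Sph\frac{d\theta}{1+\lambda(1-\theta\cdot\omega)} .
\]
This function decreases to zero as $\lambda\to\infty$. Moreover,
$(1+\lambda)^{-1}\le C\rho(\lambda)$ and $\rho(\lambda/4)\le4\rho(\lambda)$.

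Let $v^{(j)}$ be the $j$th term of the collision series, and put
$N_j(\theta)=\int_0^\infty e^{-\gamma_0s}\|v^{(j)}(s,\cdot,\theta)\|_{n+3}\,ds$
for some $\gamma_0>0$. If $x\in B_3$, only $r\le4$ contributes
to~\eqref{vint}. Since $\int_0^4e^{-\lambda r}dr\le C/(1+\lambda)$, we find that
\[
N_1(\theta)\le\frac{C}{1+\gamma_0(1-\mu)},\qquad
N_{j+1}(\theta)\le\frac{C}{1+\gamma_0(1-\mu)}\int_\Sph N_j(\theta')\,d\theta',
\]
with $C$ independent of $\gamma_0$. If $\gamma_0$ is so large that
$C\rho(\gamma_0)\le1/2$, the series converges, and
\begin{equation}\label{vbound}
\sup_\theta\int_0^\infty e^{-\gamma_0s}\|v(s,\cdot,\theta)\|_{n+3}\,ds\le C .
\end{equation}
For $\re p\ge\gamma_0$, the Laplace transform
$V(x,\theta)=\int_0^\infty e^{-ps}v\,ds$ therefore satisfies
$\|V(\cdot,\theta)\|_{n+3}\le C$ and
\[
zV=q+KV-(\theta\cdot\nabla+\sigma)V,\qquad z=p(1-\mu).
\]
This equation shows first that $|z|\,\|V\|_{n+2}\le C$, and hence that
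$\|KV\|_{n+2}\le C\rho(|p|)$. Using it once more, we obtain
\begin{equation}\label{Vbound}
\|V(\cdot,\theta)\|_{n+2}\le\frac{C}{1+|z|},\qquad
\|zV(\cdot,\theta)-q(\cdot,\mu)\|_{n+1}\le\frac{C}{1+|z|}+C\rho(|p|).
\end{equation}

For a compactly supported integrable function $\varphi$, for
$\zeta\in\mathbb C^n$ and for $b\in\R^n$, define
\[
\widehat\varphi(\zeta)=\int\varphi(x)e^{\zeta\cdot x}dx,\qquad
[\varphi]_b=\sup_{\xi\in\R^n}|\widehat\varphi(b+i\xi)| .
\]
The dot product is bilinear. The norm $[\cdot]_b$ is not changed by
multiplication by $e^{i\eta\cdot x}$ with $\eta\in\R^n$, and
\begin{equation}\label{shift}
[\varphi(\cdot-x_0)]_b=e^{b\cdot x_0}[\varphi]_b .
\end{equation}
Let $m\in C^{n+1}(B_3)$, and suppose that either $m$ or $\varphi$ is supported
in $B_2$. We can cut off $m$ outside $B_2$ without changing $m\varphi$, and
then write $m=\int\widetilde m(\eta)e^{i\eta\cdot x}d\eta$. This gives
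\begin{equation}\label{conv}
\widehat{m\varphi}(\zeta)=\int\widetilde m(\eta)\,\widehat\varphi(\zeta+i\eta)\,d\eta,
\qquad|\widetilde m(\eta)|\le C\|m\|_{n+1}(1+|\eta|)^{-n-1},
\end{equation}
and consequently
\begin{equation}\label{mult}
[m\varphi]_b\le C\|m\|_{n+1}[\varphi]_b .
\end{equation}
It is important that the constant in~\eqref{mult} does not depend on $b$. The
choice $m=e^{(\beta-b)\cdot x}$ shows that $[\cdot]_b$ and $[\cdot]_\beta$ are
equivalent on functions supported in $B_2$, with constants controlled by
$|\beta-b|$.

We now introduce the differences
\[
f=\sigma_1-\sigma_2,\quad f^\ab=\sigma^\ab_1-\sigma^\ab_2,\quad
\kappa=k_1-k_2,\quad h=q_1-q_2,\quad w=v_1-v_2 .
\]
From here on, $E$ refers to medium $1$ and $V$ to medium $2$. Note that
$\Delta=[f^\ab]_0+\sup_\mu[\kappa(\cdot,\mu)]_0$. Since
$\omega\cdot\nabla e^{A_1-A_2}=fe^{A_1-A_2}$, the definitions~\eqref{sigma}
and~\eqref{AEq} imply
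\begin{equation}\label{leg}
\kappa=e^{A_1}h+k_2\int_0^2\big(fe^{A_1-A_2}\big)(x-r\omega)\,dr,\qquad
f-f^\ab=\int_\Sph\kappa(x,\theta\cdot\omega)\,d\theta .
\end{equation}
In particular, $[f]_0+\sup_\mu[h(\cdot,\mu)]_0\le C\Delta$. Subtracting the two
equations~\eqref{veq} and integrating along rays, we get
\begin{equation}\label{wint}
(Ew)(s,x,\theta)=\int_0^\infty\big(E\,(h\delta+S)\big)
\big(s-r(1-\mu),\,x-r\theta,\,\theta\big)\,dr,
\end{equation}
where $S=(K_1-K_2-f)v_2+K_1w$ is supported in $B_1$.

Let $N=\sup_\theta\int_0^\infty e^{-\gamma_0s}[S(s,\cdot,\theta)]_0\,ds$, which
is finite by~\eqref{vbound}. Equations~\eqref{shift}, \eqref{mult}
and~\eqref{wint} give
\[
\int_0^\infty e^{-\gamma_0s}[\chi w(s,\cdot,\theta)]_0\,ds
\le\frac{C(\Delta+N)}{1+\gamma_0(1-\mu)} .
\]
Hence $N\le C\Delta+C\rho(\gamma_0)(\Delta+N)$, with $C$ again independent of
$\gamma_0$. We fix $\gamma_0$ so large that the last term can be absorbed as
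well. Then
\begin{equation}\label{Sbound}
\sup_\theta\int_0^\infty e^{-\gamma_0s}[S(s,\cdot,\theta)]_0\,ds\le C\Delta .
\end{equation}

\subsection{Fourier-slice estimate}
\label{sec:slice}

Put $\gamma=\gamma_0+1$. We use two parameters, $P\ge4\gamma$ and
$\tau\ge4P$, and the weight vector
\[
b=\tau e-P\omega .
\]
The parameter $P$ will be chosen first and $\tau$ second. Constants $C_P$ can
depend on $P$, and constants $C_\tau$ on $P$ and $\tau$. The symbol $o(1)$
stands for a quantity which tends to zero as $\tau\to\infty$ with $P$ fixed,
uniformly in the media and in all other variables. We always take $\tau$ large
enough for such terms to be absorbed. A real vector $\beta$ is called
\emph{nearby} if $|\beta-\tau e|\le2P$. In that case
$\tau/2\le|\beta|\le2\tau$, and $[\cdot]_\beta$ is equivalent to $[\cdot]_b$ with
constants $C_P$.

The quantities to be estimated are
\[
F=[f]_b,\qquad G(\mu)=[h(\cdot,\mu)]_b,\qquad
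G_\infty=\sup_\mu G(\mu),\qquad G_1=\int_\Sph G(\theta\cdot\omega)\,d\theta .
\]
Since $\omega\cdot b\le-P$, equations~\eqref{shift}, \eqref{mult}
and~\eqref{leg} yield
\begin{equation}\label{kappa}
[\kappa(\cdot,\mu)]_b\le C\big(G(\mu)+F/P\big),\qquad
[f-f^\ab]_b\le C\big(G_1+F/P\big).
\end{equation}
Together with~\eqref{Vbound}, this implies, for $\re p\ge\gamma$ and every
$\theta$,
\begin{equation}\label{terms}
[fV]_b\le\frac{CF}{1+|z|},\qquad
[(K_1-K_2)V]_b\le C\min\{G_1,\ \rho(|p|)G_\infty\}+C\rho(|p|)\frac FP .
\end{equation}
Here we have used that $\int G(\theta\cdot\theta')\,d\theta'=G_1$.

Let $W$ be the Laplace transform of $w$, and let $Y(y)=W(y+\theta,\theta)$ be
its restriction to the camera. The dependence on $p$, and often on $\theta$, is
suppressed. The transformed data are measured by
\begin{equation}\label{D}
D=\sup\Big\{\Big|\int_{\theta^\perp}Y(y)e^{i\xi\cdot y}dy\Big|:\
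\theta\in H,\ \xi\in\theta^\perp,\ \re p\ge\gamma,\ \re z\le2\tau\Big\}.
\end{equation}
The Laplace transform of $h\delta+S$ is
\[
\Phi=\Psi+K_1W,\qquad\text{where}\qquad\Psi=h-fV+(K_1-K_2)V .
\]
By~\eqref{wint}, the function $W$ has the two representations
\begin{align}
(EW)(x)&=\int_0^\infty e^{-zr}(E\Phi)(x-r\theta)\,dr\label{causal}\\
&=e^{z(1-x\cdot\theta)}\,Y\big(x-(x\cdot\theta)\theta\big)
-\int_0^\infty e^{zr}(E\Phi)(x+r\theta)\,dr .\label{anti}
\end{align}
The second follows from the first by extending the integral to the whole line,
since $E=1$ on the camera.

We first show that $K_1W$ is negligible. Fix a nearby $\beta$ and a number $p$
with $\re p\ge\gamma$, and put
\[
\lambda(\theta)=\re z-\theta\cdot\beta=\re p-\theta\cdot(\beta+\omega\re p).
\]
For $x\in B_2$, only $r\le3$ contributes to~\eqref{causal} and~\eqref{anti}.
If $\lambda\ge-2P$, we use~\eqref{causal}, which gives
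$[\chi W]_\beta\le C[\Phi]_\beta\int_0^3e^{-\lambda r}dr$. If $\lambda<-2P$,
then $\theta\cdot\beta>2P$, so that $\theta\in H$; moreover
$0\le\re z\le2\tau$. In this case we use~\eqref{anti}. The integral contributes
at most $C[\Phi]_\beta\int_0^3e^{\lambda r}dr$. To treat the remaining term,
take a fixed bump function $\chi_1$ equal to one on $[-2,2]$. The function
$\chi_1(x\cdot\theta)\,e^{-i(\im z)x\cdot\theta}\,Y(x-(x\cdot\theta)\theta)$
has $[\cdot]_0$ norm at most $CD$, and the multiplier
$\chi E^{-1}e^{(\re z)(1-x\cdot\theta)+\beta\cdot x}$ has $C^{n+1}$ norm at most
$C_\tau$. Thus, for every $\theta$,
\begin{equation}\label{Wtheta}
[\chi W(\cdot,\theta)]_\beta\le
\frac{C_P}{1+|\lambda(\theta)|}\,[\Phi(\cdot,\theta)]_\beta+C_\tau D .
\end{equation}

Next we observe that
\begin{equation}\label{zone}
\int_\Sph\frac{d\theta}{1+|\lambda(\theta)|}=o(1)
\end{equation}
uniformly in $p$ and $\beta$. Indeed, if $|\beta+\omega\re p|\le\tau/8$, then
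$\re p\ge3\tau/8$ and $\lambda\ge\tau/4$ on $\Sph$. Otherwise, the set where
$|\lambda|\le\sqrt\tau$ lies between two parallel planes at a distance of at
most $16/\sqrt\tau$, and its measure tends to zero uniformly.

Let $J=\int_\Sph[\chi W]_\beta\,d\theta$, which is finite because $W$ is
bounded. By~\eqref{mult} and~\eqref{terms}, we have $[K_1W]_\beta\le CJ$ and
$[\Psi]_\beta\le C_P(G_\infty+F)$ for all $\theta$. Integration
of~\eqref{Wtheta} gives $J\le o(1)(G_\infty+F+J)+C_\tau D$. Therefore,
\begin{equation}\label{KW}
\sup_\theta\,[K_1W(\cdot,\theta)]_\beta\le o(1)(G_\infty+F)+C_\tau D .
\end{equation}

Now let $\alpha\in H$ satisfy $\alpha\cdot\beta\ge2\gamma$, let
$\zeta=\beta+i\xi$, and choose $p=\alpha\cdot\zeta/(1-\alpha\cdot\omega)$. Then
$\re p\ge\gamma$. For $\theta=\alpha$ we have $z=\alpha\cdot\zeta$ and
$\re z\le2\tau$, and~\eqref{causal} gives the Fourier-slice identity
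\[
\widehat{E\Phi}(\zeta)=e^{z}\int_{\alpha^\perp}Y(y)e^{\zeta\cdot y}dy .
\]
The function $Y$ is supported in $|y|\le1$. By the equivalence of the weighted
norms, applied in $\alpha^\perp$, the right-hand side is at most $C_\tau D$ in
modulus. Combining this with~\eqref{KW}, we arrive at the following statement.

\begin{lemma}\label{lem}
Let $\beta$ be nearby, and let $\alpha\in H$ satisfy
$\alpha\cdot\beta\ge2\gamma$. For $\zeta\in\beta+i\R^n$, put
$z=\alpha\cdot\zeta$ and $p=z/(1-\alpha\cdot\omega)$. Then
\begin{equation}\label{slice}
\Big|\int E\,\big(h-fV+(K_1-K_2)V\big)\Big|_{\theta=\alpha}\,
e^{\zeta\cdot x}dx\Big|\le o(1)(G_\infty+F)+C_\tau D .
\end{equation}
\end{lemma}

\subsection{Known absorption}
\label{sec:known}

In lemma~\ref{lem} we have $|z|\ge\alpha\cdot\beta$ and
$|p|\ge\alpha\cdot\beta/2$. We estimate the last two terms in~\eqref{slice}
by~\eqref{terms}, take the supremum over $\im\zeta$, and remove the factor $E$
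by~\eqref{mult}. The two alternatives in the minimum in~\eqref{terms} give, for
$\mu=\alpha\cdot\omega$,
\begin{align}
G(\mu)&\le C_P(G_1+F)+o(1)G_\infty+C_\tau D,\label{G1}\\
G(\mu)&\le\big(C_P\,\rho(\alpha\cdot\beta/2)+o(1)\big)(G_\infty+F)+C_\tau D .
\label{G2}
\end{align}

Consider geometry (I). For $-1<\mu<1$, take
$\alpha=\sqrt{1-\mu^2}\,e+\mu\omega$. Take $\beta=\tau e+P\omega$ if $\mu\ge0$
and $\beta=\tau e-P\omega$ if $\mu<0$. Then
\[
\alpha\cdot\beta=\tau\sqrt{1-\mu^2}+P|\mu|\ge P\ge2\gamma ,
\]
so that~\eqref{G1} and~\eqref{G2} hold. Since $G$ is continuous, \eqref{G1}
implies $G_\infty\le C_P(G_1+F)+C_\tau D$. We integrate~\eqref{G2} over the
sphere and use dominated convergence to obtain
$G_1\le o(1)(G_\infty+F)+C_\tau D$. These two inequalities yield
\begin{equation}\label{Gfinal}
G_\infty\le C_PF+C_\tau D,\qquad G_1\le o(1)F+C_\tau D .
\end{equation}

In geometry (II), fix $\mu_1,\dots,\mu_L\in(-1,0)$ such that the matrix
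$\Pi_l(\mu_j)$ is invertible. The function $h(x,\cdot)$ belongs to the span of
the $\Pi_l$, and so $G_\infty\le C\max_jG(\mu_j)$. We apply~\eqref{G2} with
$\beta=b$ and $\alpha\cdot\omega=\mu_j$, for which
$\alpha\cdot b\ge\tau|\mu_j|$. The result is
\begin{equation}\label{Grefl}
G_\infty\le o(1)F+C_\tau D .
\end{equation}
Thus~\eqref{Gfinal} is valid in both geometries. By~\eqref{kappa},
\begin{equation}\label{fs}
[f-f^\ab]_b\le\big(C/P+o(1)\big)F+C_\tau D .
\end{equation}

If the absorption is known, then $f^\ab=0$ and the left-hand side
of~\eqref{fs} equals $F$. We choose first $P$ and then $\tau$ so large that the
coefficient of $F$ on the right is at most $1/2$. Then $F\le CD$.
By~\eqref{Gfinal}, \eqref{kappa} and the equivalence of the norms, we conclude
that
\begin{equation}\label{main}
\Delta\le CD .
\end{equation}

\subsection{Unknown absorption}
\label{sec:unknown}

Let now $n\ge3$. The absorption must be extracted from the term $fV$
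in~\eqref{slice}, which by~\eqref{Vbound} is close to $fq_2/z$. We will use
directions for which $|z|$ is comparable to $P$. In geometry (I), the vertex
term $h$ is not negligible for these directions. It will be eliminated by a
differential measurement between two directions with the same scattering angle.

Fix $\xi_0\in\R^n$ and let $\zeta_0=b+i\xi_0$. Since $n\ge3$, there is a unit
vector $\alpha_0$ which is orthogonal to $e$ and $\xi_0$ and satisfies
$\alpha_0\cdot\omega\le0$. We have $\re(e\cdot\zeta_0)\ge\tau$. Put
\[
\nu=\frac{P}{|e\cdot\zeta_0|}\le\frac P\tau,\qquad
\alpha=\sqrt{1-\nu^2}\,\alpha_0+\nu e,\qquad\mu=\alpha\cdot\omega .
\]
Then $\alpha\in H$ and $\mu\le0$. The number
$\alpha_0\cdot\zeta_0=-P\alpha_0\cdot\omega$ lies in $[0,P]$, whereas
$\nu\,e\cdot\zeta_0$ has modulus $P$ and positive real part. Hence
\begin{equation}\label{alpha}
\alpha\cdot b\ge0,\qquad P\le|\alpha\cdot\zeta_0|\le2P .
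\end{equation}

In geometry (I), we construct a second direction. Write
$\alpha=\mu\omega+\ell_0e'+\nu e$, where $\ell_0\ge0$ and $e'$ is a unit vector
orthogonal to $e$ and $\omega$. For $0\le r\le\nu$, define
\[
\ell(r)=\sqrt{\ell_0^2+\nu^2-r^2},\qquad
\alpha(r)=\mu\omega+\ell(r)e'+re,\qquad
g(r)=(\alpha(r)-\alpha)\cdot\zeta_0 .
\]
The vectors $\alpha(r)$ have unit length, and $\alpha(\nu)=\alpha$. They satisfy
$|\alpha(r)-\alpha|\le2\nu$ and $\alpha(r)\cdot b=r\tau+P|\mu|\ge0$. The ratio
\[
\vartheta=\frac{\ell(0)-\ell(\nu/2)}{\ell(0)-\ell(\nu)}
=\frac14\,\frac{\ell(0)+\ell(\nu)}{\ell(0)+\ell(\nu/2)}
\]
lies in $(0,1/4]$. The terms containing $e'\cdot\zeta_0$ cancel in the
combination
\[
g(\nu/2)-(1-\vartheta)g(0)=(1/2-\vartheta)\,\nu\,e\cdot\zeta_0 ,
\]
whose modulus is at least $P/4$. Therefore, $|g(0)|$ or $|g(\nu/2)|$ is at
least $P/8$. Since $g(\nu)=0$, there is an $r\in(0,\nu)$ with $|g(r)|=P/10$.
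The direction $\alpha'=\alpha(r)$ belongs to $H$ and satisfies
\begin{equation}\label{alphap}
\alpha'\cdot\omega=\mu,\qquad\alpha'\cdot b\ge0,\qquad
|\alpha'-\alpha|\le2P/\tau,\qquad|(\alpha'-\alpha)\cdot\zeta_0|=P/10 .
\end{equation}

We now shift the weight to $\beta=b+4\gamma\alpha$. This vector is nearby, and
both $\alpha\cdot\beta$ and $\alpha'\cdot\beta$ are at least $2\gamma$. The
norms $[\cdot]_\beta$ and $[\cdot]_b$ are equivalent with constants which do
not depend on $P$. Consider the frequencies
\begin{equation}\label{ball}
\zeta=\zeta_0+4\gamma\alpha+i\eta,\qquad\eta\in\R^n,\quad|\eta|\le\sqrt P,
\end{equation}
and put $z=\alpha\cdot\zeta$ and $z'=\alpha'\cdot\zeta$. If $P$ is large enough
compared with $\gamma$, then~\eqref{alpha} and~\eqref{alphap} imply
\begin{equation}\label{zz}
P/2\le|z|,|z'|\le3P,\qquad|z-z'|\ge P/20,\qquad
\Big|\frac1z-\frac1{z'}\Big|\ge\frac1{180P}.
\end{equation}

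Apply lemma~\ref{lem} with the direction $\alpha$. Here $|p|\ge P/4$.
By~\eqref{Vbound}, replacing $V(\cdot,\alpha)$ by $q_2(\cdot,\mu)/z$ in the term
$fV$ causes an error of at most $C\rho(P)F/P$. By~\eqref{terms}, the term
$(K_1-K_2)V$ contributes at most $CG_1+C\rho(P)F/P$. Write
\[
h_*=E(\cdot,\alpha)\,h(\cdot,\mu),\qquad m=E(\cdot,\alpha)\,q_2(\cdot,\mu).
\]
In view of~\eqref{Gfinal}, we obtain
\begin{equation}\label{first}
\Big|\widehat{h_*}(\zeta)-\frac1z\,\widehat{mf}(\zeta)\Big|
\le\Big(\frac{C\rho(P)}{P}+o(1)\Big)F+C_\tau D .
\end{equation}

In geometry (I), the same argument applies to $\alpha'$, with the same value of
$\mu$. We have
$\|E(\cdot,\alpha')-E(\cdot,\alpha)\|_{n+1}\le C|\alpha'-\alpha|=o(1)$. Hence
replacing $E(\cdot,\alpha')$ by $E(\cdot,\alpha)$ causes an error
$o(1)(G_\infty+F)$, which is at most $o(1)F+C_\tau D$ by~\eqref{Gfinal}.
Thus~\eqref{first} also holds with $z'$ in place of $z$. We subtract the two
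relations, which cancels $\widehat{h_*}(\zeta)$, and use~\eqref{zz}. In
geometry (II), no subtraction is needed, because $\widehat{h_*}(\zeta)$ is
bounded directly by~\eqref{Grefl}. In either case,
\begin{equation}\label{mf}
|\widehat{mf}(\zeta)|\le\big(C\rho(P)+o(1)\big)F+C_\tau D
\end{equation}
for all $\zeta$ of the form~\eqref{ball}.

It remains to divide by $m$. Since $\mu\le0$, we have $m\ge c_1$ on $Q$, where
$c_1>0$ depends only on $n$, $M$ and $c_0$. Fix a smooth function $\psi$ on
$\R$ with $\psi(\lambda)=1/\lambda$ for $\lambda\ge c_1$, and let
$m_*=\psi(m)e^{-4\gamma\alpha\cdot x}$. Then $\|m_*\|_{n+1}\le C$.
By~\eqref{abs}, the function $f^\ab$ vanishes outside $Q$, and~\eqref{conv}
gives
\[
\widehat{f^\ab}(\zeta_0)=\int\widetilde{m_*}(\eta)\,
\widehat{mf^\ab}(\zeta_0+4\gamma\alpha+i\eta)\,d\eta .
\]
Replacing $f^\ab$ by $f$ on the right changes the integral by at most
$C[f-f^\ab]_b$. The region $|\eta|\le\sqrt P$ is then controlled
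by~\eqref{mf}. The region $|\eta|>\sqrt P$ contributes at most $CP^{-1/2}F$, by
the decay estimate in~\eqref{conv}. All the bounds are uniform in $\xi_0$.
Taking the supremum over $\xi_0$ and using~\eqref{fs}, we find that
\[
F\le[f^\ab]_b+[f-f^\ab]_b\le\big(C\rho(P)+CP^{-1/2}+o(1)\big)F+C_\tau D .
\]
We choose first $P$ and then $\tau$ so large that the coefficient of $F$ on the
right is at most $1/2$. Then $F\le CD$. By~\eqref{Gfinal} and~\eqref{kappa},
the estimate~\eqref{main} holds in the present case too.

\subsection{Finite observation time}
\label{sec:time}

The parameters $P$ and $\tau$ are now fixed, and we can write $C$ for
$C_\tau$. The quantity $D$ involves the data at all times. We show that the
late times can be discarded.

Let $T>7$. Take a smooth function $\chi_T(s)\in[0,1]$, a translate of a fixed
function, which equals one for $s\le T-3$ and zero for $s\ge T-2$. In
\[
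\int_{\theta^\perp}Y(y)e^{i\xi\cdot y}dy
=\int_0^\infty\!\int_{\theta^\perp}e^{-ps+i\xi\cdot y}\,w(s,y+\theta,\theta)\,dy\,ds ,
\]
insert $1=\chi_T+(1-\chi_T)$. On the support of $w(s,y+\theta,\theta)$ we have
$|t-s|\le2$, so that the first part is at most $\varepsilon_T$ in modulus. In
the second part, we substitute~\eqref{wint} and change the variables to
$x=y+(1-r)\theta$ and $s'=s-r(1-\mu)$. Since $0\le r(1-\mu)\le4$ for
$x\in B_1$, only $s'\ge T-7$ contributes, and the term $h\delta$ drops out. The
second part thus equals
\[
\int_{T-7}^\infty e^{-ps'}\!\int
\Big(1-\chi_T\big(s'+(1-\mu)(1-x\cdot\theta)\big)\Big)
e^{-z(1-x\cdot\theta)}\,(ES)(s',x,\theta)\,e^{i\xi\cdot x}\,dx\,ds' .
\]
The imaginary part of $z$ only shifts the frequency and changes the phase. The
remaining multiplier of $S$ is bounded in $C^{n+1}(B_3)$, uniformly in $s'$ and
$T$, because $0\le\re z\le2\tau$. We use~\eqref{mult}, the inequality
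$\re p\ge\gamma_0+1$ and~\eqref{Sbound} to bound the last expression by
$Ce^{-T}\Delta$. Therefore, $D\le\varepsilon_T+Ce^{-T}\Delta$,
and~\eqref{main} becomes
\[
\Delta\le C\varepsilon_T+Ce^{-T}\Delta .
\]
The last term is absorbed if $T$ is large enough.

The Fourier transforms of $f^\ab$ and $\kappa(\cdot,\mu)$ are bounded both by
$\Delta$ and by $C(1+|\xi|)^{-n-3}$. Fourier inversion then bounds these
functions pointwise by $C\Delta^{3/(n+3)}$. We have proved the following
result.

\begin{theorem}\label{thm}
Let $n\ge2$, $M>0$ and $c_0>0$, and consider geometry \textup{(I)} or
\textup{(II)}. There are finite constants $T$ and $C$, which depend only on
$n$, $M$, $c_0$ and, in geometry \textup{(II)}, on the $\Pi_l$, such that any
two admissible media satisfying~\eqref{abs} obey
\begin{equation}\label{final}
\Delta\le C\varepsilon_T,\qquad
\|\sigma^\ab_1-\sigma^\ab_2\|_{L^\infty}+\|k_1-k_2\|_{L^\infty}
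\le C\varepsilon_T^{3/(n+3)} .
\end{equation}
In particular, if $I_1=I_2$ for $\theta\in H$ and $t<T$, then
$\sigma^\ab_1=\sigma^\ab_2$ and $k_1=k_2$.
\end{theorem}

Since $M$ and $c_0$ are arbitrary, the data for all times distinguish any two
smooth media in dimension $n\ge3$, in geometry (I), provided that $k_2>0$ on
$\operatorname{supp}(\sigma^\ab_1-\sigma^\ab_2)\times[-1,0]$. The special case
$\sigma^\ab_1=\sigma^\ab_2=0$ shows that a non-absorbing medium is determined by
one pulse in every dimension $n\ge2$, with no positivity condition.

\section{Examples}
\label{sec:ex}

In this section, we show that neither the condition~\eqref{abs} nor the form
$k(x,\theta\cdot\theta')$ of the kernel can simply be dropped.

\subsection{Absorbers outside the scattering region}

Let $k$ be supported in $B_{1/4}$, and let $\sigma^\ab$ be changed in the
half-space $x\cdot e<-1/4$. In both geometries $\omega\cdot e\le0$, so that an
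incident ray does not visit this half-space before its first collision. The
segments between collisions lie in $B_{1/4}$. The last segment of a recorded
path starts in $B_{1/4}$ and has $\theta\cdot e>0$, and it avoids the
half-space too. Therefore, no term of the collision series for $I$ is changed
when $\theta\in H$.

\subsection{Kernels without rotational invariance}

Let $n=3$. Consider a medium whose coefficients depend on $x$ only through
$|x|$, with $k\ge c_0$ on $B_{1/2}$. Take a small nonzero smooth function
$\varphi$ supported in $B_{1/2}$, and add to the kernel the term
\[
k_*(x,\theta,\theta')=\varphi(x)\,\big(\theta\cdot(\omega\times x)\big)
\big(\theta'\cdot(\omega\times x)\big).
\]
The new kernel is reciprocal, and it is nonnegative if $k$ is. The integral of
$k_*$ over either direction is zero, so that $\sigma$ is unchanged. For $x$ off
the axis, the original radiance $u(t,x,\cdot)$ is even under the reflection in
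the plane spanned by $\omega$ and $x$, whereas $k_*$ is odd in $\theta'$. On the
axis, $k_*=0$. Hence $\int k_*u\,d\theta'=0$, and $u$ also solves the modified
transport equation. The two media cannot be distinguished even by interior
measurements of the radiance.

\section{Conclusion}
\label{sec:sum}

We have shown that a single collimated plane pulse, sent into an initially dark
medium, determines the scattering kernel $k(x,\theta\cdot\theta')$ and, for
$n\ge3$, the absorption in the scattering region. The result holds for the
exact transport equation with coefficients of any size. It uses the scattered
light in one hemisphere of directions and a finite observation time.

The stability is Lipschitz in the Fourier norm~\eqref{Delta} and H\"older in the
uniform norm. The constant and the observation time depend on the a priori
bounds, and we have not tried to optimize them. The constant grows rapidly with
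$M$ in our proof, so that theorem~\ref{thm} gives no practical error bound for
optically thick media.

Several cases are not covered. We have assumed that the coefficients are smooth
in $x$, which excludes a jump at the boundary of the sample. For $n=2$ we have
treated only known absorption, because the direction $\alpha_0$ of
section~\ref{sec:unknown} need not exist. It also remains to be decided whether
the reflected light determines a kernel whose angular dependence is arbitrary.

\end{document}
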